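\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{exam}[equation]{Example}
\newtheorem{introthm}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\begin{document}

\title[Euler sums and Jack multiple zeta values]{The Galois action on Euler sums and\\ Zagier's theorem for Jack multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the infinitesimal motivic Galois action on Euler sums of arbitrary degree, and use it to decide when such sums are polynomials in zeta values. Among the nonlinear Euler sums with all exponents at least $3$, exactly one family has this property. Among the sums $\sum_n H_{n-1}^m/n^q$ of Bailey, Borwein and Girgensohn, the known evaluations are the only ones.
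We then answer a question of Nakasuji and Takeda on the Jack multiple zeta values at $\{2\}^a,3,\{2\}^b$. Modulo Zagier's space, such a value with $a+b\ge4$ is $1-\alpha^2$ times a polynomial in the Jack parameter $\alpha$ of degree exactly $a+b-4$. We prove their numerical formula in weight $11$ and find the one in weight $13$.
We also determine all the shapes for which Zagier's theorem holds with the entry $3$ in the first box. The non-vanishing results concern motivic multiple zeta values.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Zagier's theorem and a question of Nakasuji and Takeda}

Let $\zeta(k_1,\ldots,k_d)=\sum_{0<n_1<\cdots<n_d}n_1^{-k_1}\cdots n_d^{-k_d}$. For odd $w$ put
\[\cZ_w=\Q\zeta(w)+\Q\zeta(2)\zeta(w-2)+\cdots+\Q\zeta(2)^{(w-3)/2}\zeta(3).\]
Zagier \cite{z12} evaluated $\zeta(\{2\}^a,3,\{2\}^b)$ and its star version as elements of $\cZ_w$, where $w=2a+2b+3$. His formula is the arithmetic input of Brown's theorem on mixed Tate motives \cite{br1}.

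Nakasuji and Takeda \cite{nt} deformed the Schur multiple zeta functions $\zeta_\lambda$ of \cite{npy} into the Jack multiple zeta functions
\[\zeta^J_\lambda(\pmb s;\alpha)=\sum_{M=(m_{ij})}w(M)\prod_{(i,j)\in\lambda}m_{ij}^{-s_{ij}}.\]
Here $M$ runs over the semi-standard tableaux of shape $\lambda$, and $w(M)$ is the weight in Stanley's formula $J_\lambda=\sum_Mw(M)x^M$ \cite{st89}. The polynomial
\[V_{a,b}(\alpha)=\frac1{(a+b+1)!}\,\zeta^J_{(a+b+1)}(\{2\}^a,3,\{2\}^b;\alpha)\]
takes Zagier's two values at $\alpha=\mp1$, so its class $\overline{V_{a,b}}(\alpha)$ modulo $\cZ_w[\alpha]$ is divisible by $1-\alpha^2$. For $w=11$ they observed numerically that the quotient is a constant multiple of $\zeta(3,3,5)$. They asked for the quotient when $w\ge13$, and in particular whether it is always constant.

A negative answer requires us to show that certain numbers do \emph{not} lie in $\cZ_w$. As usual, we separate this from transcendence theory by working with motivic multiple zeta values, and \emph{from now on $\zeta$ denotes the motivic value}. Our identities hold unconditionally for the real numbers. Our non-vanishing results are unconditional for the motivic values, and pass to the real numbers under the period conjecture.

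\subsection{Euler sums}

The question is an instance of a much older one. Let $H_n^{(k)}=\sum_{j\le n}j^{-k}$. An Euler sum of degree $d$ is a series
\[S(k_1,\ldots,k_d;q)=\sum_{n\ge1}\frac{H_{n-1}^{(k_1)}\cdots H_{n-1}^{(k_d)}}{n^q}\qquad(k_i\ge1,\ q\ge2).\]
Expanding the product, we regard it as a sum of multiple zeta values. We call it \emph{reducible} if it is a polynomial in the $\zeta(n)$ with rational coefficients.

The problem of finding the reducible sums goes back to Euler. It was investigated numerically by Bailey, Borwein and Girgensohn \cite{bbg}, and by contour integration by Flajolet and Salvy \cite{fs}. For instance, the sum $s_h(m,q)=S(\{1\}^m;q)$ of \cite{bbg} is reducible in the following cases \cite{bbg,bbg2}:
\begin{equation}\label{eq:list}
m=1;\qquad m=2\text{ and $q$ odd};\qquad m+q\le7;\qquad m+q=9.
\end{equation}
Many more evaluations are collected in \cite{xw}. In the opposite direction, the case $d=1$ is well understood, and any single sum can be tested by Brown's algorithm \cite{br2}. We know of no earlier classification in unbounded degree.

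\subsection{The main results}

Euler sums are coefficients of the series
\[I_A[\phi]=\sum_{n\ge1}A(1)A(2)\cdots A(n-1)\,\phi(n),\]
where $A(s)$ and $\phi(s)$ are power series in $1/s$. We show that the motivic Lie algebra leaves $A$ unchanged and acts on $\phi$ by an explicit linear operator (Theorem \ref{thm:action}). The proof evaluates Ihara's action on the Drinfeld associator in a representation where one of the two residues has rank one. This is close in spirit to the work of Brown and Dupont on Lauricella functions \cite{bd}.

Suitable Galois derivatives of $I_A[\phi]$ turn out to be series whose terms all have the same sign, and so cannot vanish. This gives our first result.

\begin{introthm}[Theorems \ref{thm:large} and \ref{thm:bbg}]\label{thm:A}\
\begin{enumerate}
\item Let $d\ge2$ and $q,k_1,\ldots,k_d\ge3$. Then $S(k_1,\ldots,k_d;q)$ is reducible if and only if $d=2$ and $k_1=k_2=q$ is odd.
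\item Let $m\ge1$ and $q\ge2$. Then $s_h(m,q)$ is reducible exactly in the cases \eqref{eq:list}.
\end{enumerate}
\end{introthm}

We do not classify the remaining Euler sums, which have some exponent equal to $1$ or $2$. Our second result shows that the quotient of Nakasuji and Takeda is never constant when $w\ge13$.

\begin{introthm}[Theorems \ref{thm:degree} and \ref{thm:1113}]\label{thm:B}
The series $\sum_{a,b}\overline{V_{a,b}}(\alpha)X^aY^b$ is divisible by $(1-\alpha^2)(X-Y)^4$. For all $a,b\ge0$ with $a+b\ge4$, we have
\[\deg_\alpha\frac{\overline{V_{a,b}}(\alpha)}{1-\alpha^2}=a+b-4.\]
Up to weight $13$, the series is the class of $\frac1{12}(1-\alpha^2)(X-Y)^4$ times
\begin{align*}
&4\zeta(3,3,5)+\alpha(X+Y)\Bigl(\tfrac{11}2\zeta(3,3,7)+\tfrac75\zeta(3,5,5)+4\zeta(5,3,5)\Bigr)\\
&\qquad-(X-Y)\bigl(48\zeta(3,5,5)+20\zeta(5,3,5)\bigr)+(12X-8Y)\zeta(2)\zeta(3,3,5).
\end{align*}
\end{introthm}

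We give no closed formula for the quotient in all weights. No formula of bounded depth exists, even for one fixed $\alpha\ne0,\pm1$ (Theorem \ref{thm:depth}).

\subsection{Further results}

Next we vary the shape. Let $\pmb s_0$ be the filling with $3$ in the box $(1,1)$ and $2$ in every other box.

\begin{introthm}[Theorem \ref{thm:shape}]\label{thm:C}
Let $\lambda$ be a partition of $r\ge1$.
\begin{enumerate}
\item $\zeta_\lambda(\pmb s_0)\in\cZ_{2r+1}$ if and only if $\lambda$ is a hook or $\lambda=(2,2)$.
\item $\zeta^J_\lambda(\pmb s_0;\alpha)\in\cZ_{2r+1}[\alpha]$ if and only if $r\le4$, $\lambda=(1^r)$ or $\lambda=(2,1^{r-2})$.
\end{enumerate}
\end{introthm}

The exact degree in Theorem \ref{thm:B} comes from a linear independence theorem for symmetric sums of the values $\zeta(2k_1,\ldots,2k_{d-1},2k_d+1)$. In weight $2r+1$ these sums span a space of dimension between $p(r-1)-p(r-2)$ and $p(r)$, where $p$ is the partition function (Corollary \ref{cor:dim}). For comparison, $\cZ_{2r+1}$ has dimension $r$.

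\subsection{Organization of the paper}

Section \ref{sec:pre} collects the facts on motivic multiple zeta values that we use, and Section \ref{sec:action} establishes the formula for the Galois action. Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B} are proved in Sections \ref{sec:euler}, \ref{sec:shape} and \ref{sec:row}, respectively.

\section{Preliminaries}\label{sec:pre}

In this section, we fix notation following Brown \cite[\S\S2--3]{br1}, \cite[\S\S3--4]{br2}. Let $\cH=\bigoplus_w\cH_w$ be the algebra of motivic multiple zeta values, with its period homomorphism to $\mathbb R$. To a word $v$ in two letters $x=0$ and $y=1$ we attach the regularized iterated integral $\zeta(v)=\mathrm I(0;v;1)\in\cH$, and we put $Z=\sum_v\zeta(v)v$. Thus $\zeta(k_1,\ldots,k_d)=\zeta(yx^{k_1-1}\cdots yx^{k_d-1})$, where $k_d=1$ is allowed. We have $\zeta(x^i)=0$ for $i\ge1$, and
\begin{equation}\label{eq:reg}
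\zeta(x^iyx^{k_1-1}\cdots yx^{k_d-1})=\sum_{i_1+\cdots+i_d=i}\ \prod_{l=1}^d\binom{-k_l}{i_l}\,\zeta(k_1+i_1,\ldots,k_d+i_d).
\end{equation}

By a \emph{form of weight $N\ge3$} we mean a linear map $\sigma:\cH\to\Q$ which vanishes outside $\cH_N$ and on products of elements of positive weight. By Goncharov's coaction formula \cite{go}, \cite[\S2]{br1}, it defines a derivation $\partial_\sigma$ of $\cH$ which sends $\mathrm I(c_0;c_1,\ldots,c_n;c_{n+1})$ to
\begin{equation}\label{eq:gon}
\sum_{p=0}^{n-N}\sigma\bigl(\mathrm I(c_p;c_{p+1},\ldots,c_{p+N};c_{p+N+1})\bigr)\,\mathrm I(c_0;c_1,\ldots,c_p,c_{p+N+1},\ldots,c_n;c_{n+1}).
\end{equation}
The following is the well-known reformulation of \eqref{eq:gon} as Ihara's action.

\begin{lemma}\label{lem:ihara}
Let $\psi=\sigma(Z)$ and $g=1+\varepsilon\psi$, where $\varepsilon^2=0$. Then $\psi$ is a Lie polynomial of degree $N$, and $Z+\varepsilon\,\partial_\sigma Z=Z(x,gyg^{-1})\,g$.
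\end{lemma}

\begin{proof}
The first assertion follows from the shuffle product. Hence reversing the words multiplies $\psi$ by $(-1)^{N-1}$, and $\sum_v\sigma(\mathrm I(c;v;c'))v=(c'-c)\psi$ for $c,c'\in\{0,1\}$. So \eqref{eq:gon} inserts $\psi$ before each letter $y$, $-\psi$ after it, and $\psi$ at the end of the word.
\end{proof}

We fix an isomorphism of algebra comodules $\cH\cong\Q\langle f_3,f_5,\ldots\rangle\otimes\Q[f_2]$ with $\zeta(2)\mapsto f_2$ and $\zeta(n)\mapsto f_n$ for odd $n$. Let $\sigma_n$ be the coefficient of $f_n$. Then $\partial_n=\partial_{\sigma_n}$ deletes an initial letter $f_n$ and kills the other words. The space $\cZ=\bigoplus_w\cZ_w$ is spanned by the $f_nf_2^j$. Reducible elements are killed by the commutators $[\partial_m,\partial_n]$ and by $\partial_\sigma$ for $\sigma$ of even weight, and each $\partial_n$ preserves reducibility.

The terms of $\sigma_n(Z)$ with one letter $y$ are $(-1)^i\binom{n-1}ix^iyx^{n-1-i}$. Hence, modulo values of depth at most $d-2$, Lemma \ref{lem:ihara} gives
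\begin{multline}\label{eq:depth}
\partial_n\zeta(k_1,\ldots,k_d)\equiv\delta_{n,k_1}\zeta(k_2,\ldots,k_d)\\
+\sum_{k_i+k_{i+1}>n}\left[(-1)^{k_i}\tbinom{n-1}{k_i-1}-(-1)^{k_{i+1}}\tbinom{n-1}{k_{i+1}-1}\right]\zeta(\ldots,k_i+k_{i+1}-n,\ldots).
\end{multline}
In particular, a value of depth $d$ involves only words with at most $d$ odd letters.

\begin{exam}\label{ex:triple}
Applying \eqref{eq:depth} three times, we find that modulo $\cZ$
\begin{align*}
\zeta(3,3,5)&\equiv-5f_5f_3f_3,&\zeta(3,3,7)&\equiv30f_5f_5f_3-14f_7f_3f_3,\\
\zeta(3,5,5)&\equiv25f_5f_5f_3,&\zeta(5,3,5)&\equiv-60f_5f_5f_3-5f_5f_3f_5.
\end{align*}
\end{exam}

The associator relations and the regularized double shuffle relations hold in $\cH$ \cite{dr,fu,ikz}. In particular, we may use duality and rearrange convergent nested sums by the harmonic product. Double zeta values of odd weight lie in $\cZ$, and the values $\zeta(1,\ldots,1,q)$ are reducible. The explicit formulas of Euler and of Aomoto and Drinfeld give, for odd $n=i+j$ with $j\ge2$,
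\begin{equation}\label{eq:values}
\sigma_n\zeta(i,j)=\frac12\Bigl((-1)^j\binom ni-1\Bigr),\qquad \sigma_n\zeta(\{1\}^i,j)=\frac1n\binom n{i+1}.
\end{equation}
Finally, Zagier's theorem $\zeta(\{2\}^a,3,\{2\}^b)\in\cZ$ holds in $\cH$ \cite[\S\S3--4]{br1}.

\section{The Galois action on Euler sums}\label{sec:action}

In this section, we prove the formula on which all our results rest. Let $R$ be a commutative $\Q$-algebra, and fix
\[A=1+\sum_{k\ge1}a_ks^{-k}=\exp\Bigl(\sum_{k\ge1}t_ks^{-k}\Bigr)\in R[[s^{-1}]].\]
For $\phi=\sum_{k\ge0}\phi_ks^{-k}$ we write $\ct\phi=\phi_0$ and $\res\phi=\phi_1$. We let the letters $x$ and $y$ act on $R[[s^{-1}]]$ by
\[x\phi=\sum_{k\ge1}\phi_{k+1}s^{-k},\qquad y\phi=(\res\phi)\,A.\]
Note that $x\phi$ has no constant term. We have
\begin{equation}\label{eq:word}
x^iyx^{k_1-1}\cdots yx^{k_d-1}\phi=a_{k_1}\cdots a_{k_{d-1}}\phi_{k_d}\;x^iA.
\end{equation}

\begin{definition}
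We define an element of $\prod_wR\otimes\cH_w$ by
\[I_A[\phi]=\ct(Z\phi)=\phi_0+\sum_{d\ge1}\ \sum_{k_1,\ldots,k_d\ge1}a_{k_1}\cdots a_{k_{d-1}}\phi_{k_d}\,\zeta(k_1,\ldots,k_d).\]
We put $M_j=I_A[x^jA]$ and $\Pi=M_0$. For a form $\sigma$ of weight $N$, we put
\[P_\phi(z)=\sigma\bigl(I_{A(s+z)}[\phi(s+z)]\bigr)\in R[z].\]
\end{definition}

If $\phi_0=\phi_1=0$, then $I_A[\phi]$ is the series in the introduction. The regularization theorem of \cite{ikz} says that $\Pi=\exp\sum_{n\ge2}\zeta(n)\bigl(t_n+(-t_1)^n/n\bigr)$. Applying this to $A(s+z)$, we obtain
\begin{equation}\label{eq:PA}
P_A(z)=\sigma(\zeta(N))\left(\sum_{k=1}^N\binom{N-1}{k-1}t_k(-z)^{N-k}+\frac{(-t_1)^N}N\right).
\end{equation}
In particular, $P_A=0$ when $N$ is even.

\begin{theorem}\label{thm:action}
For every form $\sigma$ and every $\phi$, we have $\partial_\sigma I_A[\phi]=I_A[\rho_\sigma\phi]$, where
\[\rho_\sigma\phi=P_\phi(x)A-\bigl(P_A(x)-P_A(0)\bigr)\phi.\]
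\end{theorem}

\begin{proof}
Let $\psi$ and $g$ be as in Lemma \ref{lem:ihara}. Since $(s+z)^{-k}=\sum_i\binom{-k}iz^is^{-k-i}$, the formulas \eqref{eq:reg} and \eqref{eq:word} give $\psi\phi=P_\phi(x)A$.

If $v$ is the word in \eqref{eq:word}, then $\res(v\phi)=\res(Q(x)\phi)$ with $Q(x)=a_{i+1}a_{k_1}\cdots a_{k_{d-1}}x^{k_d-1}$. This is the same monomial that \eqref{eq:word} produces when the reversed word acts on $A$. Therefore $\res(\psi\phi)=(-1)^{N-1}\res(P_A(x)\phi)$, and we may drop the sign because $P_A=0$ for even $N$. It follows that for $k\ge1$
\[\res(g^{-1}x^{k-1}g\phi)=[s^{-k}]\bigl(\phi+\varepsilon(P_\phi(x)A-P_A(x)\phi)\bigr).\]
For $\phi=A$ the right-hand side is $a_k$. We also have $\ct(gA)=1+\varepsilon P_A(0)$.

Now we compute $\ct(Z(x,gyg^{-1})g\phi)$ word by word. Words beginning with $x$ contribute nothing. The word $yx^{k_1-1}\cdots yx^{k_d-1}$ contributes $\zeta(k_1,\ldots,k_d)$ times
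\[\ct(gA)\prod_{l<d}\res(g^{-1}x^{k_l-1}gA)\cdot\res(g^{-1}x^{k_d-1}g\phi)=a_{k_1}\cdots a_{k_{d-1}}\,[s^{-k_d}](\phi+\varepsilon\rho_\sigma\phi).\]
The empty word contributes $\ct(g\phi)=\ct(\phi+\varepsilon\rho_\sigma\phi)$. The total is $I_A[\phi+\varepsilon\rho_\sigma\phi]$, and Lemma \ref{lem:ihara} completes the proof.
\end{proof}

We write $\rho_n=\rho_{\sigma_n}$, and we omit the subscript $A$ when it is clear.

\section{Reducible Euler sums}\label{sec:euler}

\subsection{Exponents at least $3$}

In this subsection, we assume $t_1=t_2=0$. For a partition $\kappa$ with $m_i(\kappa)$ parts equal to $i$, put $t^\kappa=\prod_it_i^{m_i(\kappa)}/m_i(\kappa)!$. The coefficient of $t^\kappa$ in $I[s^{-q}]$ is $S(\kappa;q)$. The coefficients of $t^\kappa$ in $\Pi$ and $M_1$ are
\[\Pi(\kappa)=\prod_i\zeta(\kappa_i),\qquad M(\kappa)=\sum_{n_1,n_2,\ldots\ge1}\frac{\max_in_i}{\prod_in_i^{\kappa_i}}.\]
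Their periods are positive, except that $M(\emptyset)=0$.

Let $n\ge3$ be odd, and suppose that $t_i=0$ for $i<n$. For $\sigma=\sigma_n$ we have $P_A=t_n$ and $P_{xA}(z)=t_{n+1}-(n-1)t_nz$. Thus $\partial_n\Pi=t_n\Pi$, and Theorem \ref{thm:action} gives by induction on $j\ge1$
\begin{equation}\label{eq:M1}
\partial_n^jM_1=(1-n)^jt_n^jM_1+c_j\,t_n^{j-1}t_{n+1}\Pi,\qquad c_j=\frac{1-(1-n)^j}n\in\mathbb Z\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $a\ge3$, and let $\nu$ be a partition with parts at least $3$, one of which is $a+1$. Let $\nu^-$ be obtained by replacing that part with $a$, and write $m_i=m_i(\nu)$. If
\[(m_a+1)M(\nu)=\eta\,m_{a+1}\Pi(\nu^-)\]
with $\eta\in\Q$, then $\eta$ is a positive integer.
\end{lemma}

\begin{proof}
Taking periods gives $\eta>0$. Let $n$ be the largest odd integer not exceeding the smallest part of $\nu$.

Suppose that $m_{n+1}>0$, and put $j=m_n+1$. Let $\nu^0$ be obtained from $\nu$ by removing all the parts $n$ and one part $n+1$. By \eqref{eq:M1}, $\partial_n^jM(\nu)=c_j\,m_n!\,m_{n+1}\Pi(\nu^0)\ne0$. On the other hand, $\partial_n^j\Pi(\nu^-)$ is zero if $n\ne a$, and is $j!\,\Pi(\nu^0)$ if $n=a$. Hence $n=a$ and $\eta=c_j$.

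Suppose that $m_{n+1}=0$, so that $m_n>0$. Then $\partial_nM(\nu)=(1-n)m_nM(\nu\setminus n)$, whereas $\partial_n\Pi(\nu^-)$ has nonnegative period. This forces $\nu=(n)=(a+1)$. Then $M(\nu)=\zeta(a)$ and $\eta=1$.
\end{proof}

\begin{theorem}\label{thm:large}
Let $q\ge3$, and let $\kappa$ have at least two parts, all at least $3$. Then $S(\kappa;q)$ is reducible if and only if $\kappa=(q,q)$ and $q$ is odd.
\end{theorem}

\begin{proof}
For odd $q$, the sum $S(q,q;q)=2\zeta(q,q,q)+\zeta(2q,q)$ is reducible (compare \cite{xw}). We exclude this case and work in $R=\Q[t_1,t_2,\ldots]/(t_i^{m_i(\kappa)+1})$.

Put $\tau_i=t_i$, with one exception: if the smallest part of $\kappa$ is $q$, put $\tau_q=0$ and $\tau_{2q}=t_{2q}+t_q^2/2$. Let $a$ be the least index with $\tau_a\ne0$ in $R$. Then $a\ge3$ and $a\ne q$. Let $N\ge8$ be the even number among $a+q$ and $a+q+1$, and let $\sigma$ be the form $\partial_3\partial_{N-3}-\partial_{N-3}\partial_3$ on $\cH_N$. It suffices to show that $\partial_\sigma S(\kappa;q)\ne0$. By \eqref{eq:depth}, for $i,j\ge3$ with $i+j=N$,
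\begin{equation}\label{eq:double}
\sigma\zeta(i,j)=(-1)^i\left[\binom{N-4}{i-1}-\binom{N-4}{j-1}\right]=(-1)^i\frac{(N-3)!\,(j-i)}{(i-1)!\,(j-1)!}.
\end{equation}

Let $\zeta_z(k_1,\ldots,k_d)$ be the expansion in powers of $z$ of $\sum_{n_1<\cdots<n_d}\prod_l(n_l+z)^{-k_l}$. We claim that
\[P_{s^{-q}}(z)=\sum_i\tau_i\,\sigma\zeta_z(i,q).\]
Indeed, $\sigma$ kills $\zeta_z(q,q)$ and $\zeta_z(q,q,q)$, whose coefficients are reducible, and $t_q^2$ is accompanied by $\zeta_z(q,q,q)+\frac12\zeta_z(2q,q)$. If $q$ is the smallest part of $\kappa$, this accounts for the monomials $t_q$ and $t_q^2$. Every remaining nonlinear monomial which is nonzero in $R$ is accompanied by values of weight at least $a+q+3>N$.

If $N=a+q$, Theorem \ref{thm:action} gives $\partial_\sigma I[s^{-q}]=\sigma\zeta(a,q)\,\tau_a\Pi$. The coefficient of $t^\kappa$ in $\tau_a\Pi$ has positive period, so we are done. If $N=a+q+1$, then
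\[P_{s^{-q}}(z)=\tau_{a+1}\sigma\zeta(a+1,q)-z\tau_a\,\sigma\bigl(a\zeta(a+1,q)+q\zeta(a,q+1)\bigr).\]
By \eqref{eq:double},
\begin{equation}\label{eq:Theta}
\partial_\sigma I[s^{-q}]=2(-1)^{a+1}\binom{N-3}{a-1}\Theta,\qquad\Theta=\tau_aM_1-\eta\,\tau_{a+1}\Pi,\qquad\eta=\frac{a+1-q}{2a}<1.
\end{equation}

Suppose first that $\tau_a=t_a$ and $\tau_{a+1}=t_{a+1}$. The coefficient of $t^\kappa$ in $\Theta$ has positive period if $a+1$ is not a part of $\kappa$. Otherwise it is nonzero by Lemma \ref{lem:sep} for $\nu=\kappa\setminus a$.

In the remaining cases, the two smallest parts of $\kappa$ equal $q$, and $a$ is $2q-1$ or $2q$. If $a=2q-1$, then $q$ is even, and \eqref{eq:M1} gives $\partial_{q-1}\Theta=t_at_q\Pi$, in which $t^\kappa$ occurs. If $a=2q$, then $q$ is odd, $t_{q+1}=0$ and $\eta>0$. When $a+1$ is not a part of $\kappa$, the coefficient of $t^\kappa$ in $\Theta$ has positive period, since $\kappa\ne(q,q)$. When it is a part, the coefficient of $t^\kappa$ in $\partial_q\Theta=-t_q\bigl((q-1)\tau_aM_1+\eta t_{a+1}\Pi\bigr)$ has negative period.
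\end{proof}

\begin{exam}
For $N=10$, \eqref{eq:Theta} gives $\partial_\sigma S(3,3,3;3)=-126\zeta(2)$ and $\partial_\sigma S(3,3;6)=84\zeta(2)$. Hence $\partial_\sigma$ sends $\sum_n(H_n^{(3)})^3/n^3$ to $126\zeta(2)$. Since $\sigma\zeta(2,8)=4$, this agrees with the term $\frac{63}2\zeta(2)\zeta(2,8)$ in the evaluation of this sum in \cite[\S3]{xw}.
\end{exam}

\begin{remark}
Flajolet and Salvy use $H_n$ in place of $H_{n-1}$, which replaces $s^{-q}$ by $s^{-q}A$. If $q$ is not the smallest part of $\kappa$, this does not change the polynomial $P$ in the proof, so their sum is not reducible either.
\end{remark}

\subsection{Powers of the harmonic number}

In this subsection, we take $A=e^{1/s}$, so that $I[s^{-q}]=\sum_{m\ge0}s_h(m,q)/m!$. For $\sigma=\sigma_n$, write $P_{n,k}=P_{s^{-k}}$. By \eqref{eq:PA}, we have $P_A(x)=\sum_kP_{n,k}(x)/k!=x^{n-1}-1/n$, and therefore
\begin{equation}\label{eq:rho}
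\rho_n\phi=\sum_{k=1}^n\phi_kP_{n,k}(x)A-x^{n-1}\phi.
\end{equation}
From \eqref{eq:values}, with duality in weight $5$, we obtain
\begin{align*}
P_{n,n}&=1,\qquad P_{n,n-1}=\tfrac{n-1}2(1-2x),\\
P_{n,n-2}&=\tbinom{n-1}2x^2-\tfrac{n^2-5n+2}4x+\tfrac{n^2-9n+2}{24}\qquad(n\ge5),\\
P_{5,2}&=-4x^3-\tfrac12x^2-2x+\tfrac54.
\end{align*}
The formula for $P_A$ then gives
\[P_{3,1}=x^2+x-1,\qquad P_{5,1}=x^4+2x^3-\tfrac34x^2+\tfrac54x-\tfrac{19}{24}.\]

\begin{lemma}\label{lem:comm}
Let $n=5$ for $2\le q\le4$, and let $n$ be the largest odd integer not exceeding $q$ for $q\ge5$. Then $(\rho_3\rho_n-\rho_n\rho_3)s^{-q}=C_q(x)A$, where
\[
\begin{array}{c|l}
q&C_q(x)\\\hline
2&2x^5+\frac32x^4+\frac83x^3-\frac53x^2+\frac{109}{720}\\[2pt]
3&-5x^4+\frac52x^3+\frac53x-\frac{43}{48}\\[2pt]
4&-\frac52x^2-\frac83x+\frac74\\[2pt]
\text{odd}\ge5&\frac{q-3}{24}\bigl(12qx^2-6(q-2)x+q-6\bigr)\\[2pt]
\text{even}\ge6&\frac{q-4}2(1-2x)
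\end{array}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, the commutator in the five cases equals
\[
\begin{array}{c|l}
2&\rho_3(P_{5,2}A)-\rho_5(P_{3,2}A)\\
3&\rho_3(P_{5,3}A)+(P_{5,1}+\frac15)A\\
4&\rho_3(P_{5,4}A)+P_{5,2}A\\
\text{odd}\ge5&(P_{n,n-2}-P_{3,1}-\frac13)A\\
\text{even}\ge6&(P_{n,n-1}-P_{3,2})A.
\end{array}
\]
It remains to substitute $\rho_n(x^jA)=\bigl(\sum_kP_{n,k}/(j+k)!-x^{j+n-1}\bigr)A$.
\end{proof}

\begin{theorem}\label{thm:bbg}
The sum $s_h(m,q)$ with $m\ge1$ and $q\ge2$ is reducible if and only if $(m,q)$ is listed in \eqref{eq:list}.
\end{theorem}

\begin{proof}
Every element of $\cH$ of weight at most $7$ or of weight $9$ is reducible. The other listed cases follow from $s_h(1,q)=\zeta(1,q)$ and $s_h(2,q)=2\zeta(1,1,q)+\zeta(2,q)$.

For the converse, write $C_q=\sum_jc_jx^j$ and $\theta=C_q(x)A$. Then $\theta_0=c_0\ne0$, and
\[k!\,\theta_k=\sum_j\frac{c_j}{(k+1)\cdots(k+j)}\qquad(k\ge1).\]
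In every case $\theta_1=0$. Put $w=m+q-n-3$. By Lemma \ref{lem:comm}, $[\partial_3,\partial_n]s_h(m,q)/m!$ equals $\theta_0$ if $w=0$, and equals
\begin{equation}\label{eq:theta}
\sum_{k=2}^w\theta_k\frac{s_h(w-k,k)}{(w-k)!}\qquad\text{if }w\ge2.
\end{equation}

If $q\le4$ or $q$ is even, then $\theta_k$ has the sign of $c_0$ for all $k\ge2$. Indeed, the terms of the opposite sign are largest at $k=2$, and
\[\tfrac5{36}<\tfrac{109}{720},\qquad\tfrac59+\tfrac1{24}<\tfrac{43}{48},\qquad\tfrac89+\tfrac5{24}<\tfrac74,\qquad\tfrac23<1.\]
For odd $q\ge5$ we have
\[(k+2)!\,\theta_k=\tfrac{q-3}{24}(k-1)\bigl(q(k-2)-6(k+2)\bigr).\]
This is negative for $k=2$, and for all $k\ge2$ when $q=5$. Taking periods in \eqref{eq:theta}, we see that $s_h(m,q)$ is not reducible in the following cases:
\begin{itemize}
\item $q\le6$, and $m+q=8$ or $m+q\ge10$;
\item $q\ge8$ is even, and $m=2$ or $m\ge4$;
\item $q\ge7$ is odd, and $m=3$ or $m=5$.
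\end{itemize}
By \eqref{eq:rho}, $\partial_ls_h(m,q)=-m\,s_h(m-1,q-l+1)$ for odd $l$ with $3\le l<q$. This reduces $s_h(3,q)$ with $q\ge8$ even to $s_h(2,q-2)$. It also reduces $s_h(m,q)$ with $q\ge7$ odd and $m=4$ or $m\ge6$ to $s_h(m-1,5)$. These sums are in the list above, so the proof is complete.
\end{proof}

\section{Zagier's theorem for an arbitrary shape}\label{sec:shape}

In this section, $R$ is the ring $\Lambda=\bigoplus_r\Lambda_r$ of symmetric functions over $\Q$, with the notation and the Hall inner product of \cite[Chapter I]{mac}. Put $H(z)=\sum_{k\ge0}h_kz^k$ and $A(s)=H(s^{-2})$. Thus $t_{2k}=p_k/k$ and the odd $t_k$ vanish, so every $\partial_n$ kills $\Pi$. We define
\[\Phi=I\Bigl[\frac{A-1}s\Bigr]=\sum_{n\ge1}\frac{A(n)-1}n\prod_{m<n}A(m),\qquad\Psi=\sum_{n\ge1}\frac{A(n)-1}n\prod_{m>n}A(m).\]
For $F\in\Lambda_r$ we put $\Phi(F)=\langle\Phi,F\rangle$ and $\Psi(F)=\langle\Psi,F\rangle$, which lie in $\cH_{2r+1}$. By the Cauchy identity, $\Phi(F)$ is obtained by substituting $x_n=n^{-2}$ in $F$ and dividing each monomial by its largest index $n$. For $\Psi(F)$ we divide by the smallest index. The smallest entry of a tableau is in the box $(1,1)$, so
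\[\zeta_\lambda(\pmb s_0)=\Psi(s_\lambda),\qquad\zeta^J_\lambda(\pmb s_0;\alpha)=\Psi(J_\lambda).\]
Let $\iota$ be the automorphism $p_k\mapsto-p_k$ of $\Lambda$. It sends $A$ to $1/A$, and hence
\begin{equation}\label{eq:PsiPhi}
\Psi=-\Pi\cdot\iota(\Phi).
\end{equation}

\subsection{The first derivatives}

Recall that $s_{(k,2)}=h_kh_2-h_{k+1}h_1$, which vanishes for $k=1$.

\begin{prop}\label{prop:der}
We have
\begin{equation}\label{eq:d35}
\partial_3\partial_5\Phi=-20h_1\sum_{k\ge2}s_{(k,2)}\,I[s^{1-2k}].
\end{equation}
Moreover, modulo $\cZ$ and terms of weight at least $15$,
\begin{align}
\Phi\equiv{}&-20h_1s_{(2,2)}(1+3h_1f_2)\,f_5f_3f_3+\bigl(110h_1^2s_{(2,2)}-20h_1s_{(3,2)}\bigr)f_5f_3f_5\label{eq:low}\\
&+\bigl(20h_1^2s_{(2,2)}-40h_1s_{(3,2)}\bigr)f_5f_5f_3\notag\\
&+\bigl((56h_1^2-70h_2)s_{(2,2)}-42h_1s_{(3,2)}\bigr)f_7f_3f_3.\notag
\end{align}
\end{prop}

\begin{proof}
Let $\phi=(A-1)/s$, so that $x\phi=A-1$. From \eqref{eq:values} and \eqref{eq:PA} we find
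\[
\begin{array}{c|l|l}
n&P_A(x)&P_\phi(x)-P_\phi(0)\\\hline
3&-2h_1x&0\\
5&-4h_1x^3-2p_2x&6h_1x^2\\
7&-6h_1x^5-10p_2x^3-2p_3x&15h_1x^4+(15h_2-18h_1^2)x^2
\end{array}
\]
Here $-18=\sigma_7(6\zeta(2,5)+6\zeta(3,4)+3\zeta(4,3))$ and $p_2=2h_2-h_1^2$. Modulo series in $f_2$ alone, Theorem \ref{thm:action} gives
\begin{equation}\label{eq:dPhi}
\partial_3\Phi\equiv0,\qquad\partial_5\Phi\equiv10h_1M_2,\qquad\partial_7\Phi\equiv21h_1M_4+(35h_2-28h_1^2)M_2.
\end{equation}
For $\sigma_3$ and arbitrary $\phi$ we have $P_\phi=\phi_1(x^2-2h_1)-2\phi_2x+\phi_3$, since the regularized value $\zeta(2,1)$ is $-2\zeta(3)$. Hence, for $i\ge1$,
\begin{align*}
\partial_3M_{2i}&=2h_1M_{2i+1}-2h_{i+1}M_1,\\
\partial_3M_{2i-1}&=2h_1M_{2i}+h_iM_2+(h_{i+1}-2h_1h_i)\Pi.
\end{align*}
Now \eqref{eq:d35} follows from $h_1x^3A-h_2xA=-\sum_{k\ge2}s_{(k,2)}s^{1-2k}$. We also obtain
\begin{equation}\label{eq:d33}
\partial_3^2M_{2i}=4h_1(h_1M_{2i+2}-h_{i+1}M_2)-2s_{(i+1,2)}\Pi.
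\end{equation}
For $\sigma_5$ we have $P_{x^2A}=-4h_2x^3+(2h_1h_2-4h_3)x$, so
\[\partial_5M_2=4h_1M_5-2h_1^2M_3+(2h_1h_2-4h_3)M_1.\]
The weight $0$ part of $\partial_3\partial_5M_2$ is therefore $2h_1s_{(2,2)}-4s_{(3,2)}$.

In odd weight at most $13$, a word outside $\cZ$ has three odd letters. By \eqref{eq:dPhi}, the first one is not $f_3$. The words beginning with $f_5f_3$ are read off from \eqref{eq:d35} and $\zeta(2,3)=3f_3f_2-\frac{11}2f_5$. The words $f_5f_5f_3$ and $f_7f_3f_3$ are read off from \eqref{eq:dPhi} and the formulas for $\partial_3\partial_5M_2$ and $\partial_3^2M_{2i}$.
\end{proof}

\subsection{The classification of shapes}

\begin{theorem}\label{thm:shape}
Let $F\in\Lambda_r$ be Schur positive. Then $\Psi(F)\in\cZ$ if and only if $r\le4$ or $F$ is a combination of Schur functions of hook shape. Consequently, Theorem \ref{thm:C} holds.
\end{theorem}

\begin{proof}
For $r\le4$ we use \eqref{eq:PsiPhi} and \eqref{eq:low}. Next specialize $p_k=X^k-Y^k$, so that $A=(1-Y/s^2)/(1-X/s^2)$. Then
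\[\Psi\cdot\prod_{m\ge1}\Bigl(1-\frac X{m^2}\Bigr)=(X-Y)\sum_{a,b\ge0}(-X)^a(-Y)^b\,\zeta(\{2\}^a,3,\{2\}^b).\]
This specialization sends $s_{(a+1,1^b)}$ to $(X-Y)X^a(-Y)^b$ and kills the other nonconstant Schur functions. Since $\Psi=\sum_\lambda s_\lambda\Psi(s_\lambda)$, Zagier's theorem gives $\Psi(s_\lambda)\in\cZ$ for every hook $\lambda$.

For the converse, we use $\iota(s_{(k,2)})=(-1)^k(e_ke_2-e_{k+1}e_1)$ and $\sum_ke_k(-z)^k=1/H(z)$. They give
\[H(z)\sum_{k\ge2}\iota(s_{(k,2)})z^k=\Bigl(h_2-\frac{h_1}z\Bigr)(H(z)-1)+h_1^2=\sum_{k\ge2}s_{(k,2)}z^k.\]
Putting $z=n^{-2}$, we deduce from \eqref{eq:PsiPhi} and \eqref{eq:d35} that
\[\partial_3\partial_5\Psi=-20h_1\sum_{k\ge2}s_{(k,2)}\sum_{n\ge1}n^{1-2k}\prod_{m>n}A(m).\]
Let $G^\perp$ denote the adjoint of multiplication by $G$. The period of $\partial_3\partial_5\Psi(F)$ is
\[-20\sum_{k\ge2}\sum_{n\ge1}n^{1-2k}\,\bigl((h_1s_{(k,2)})^\perp F\bigr)\Bigl(\frac1{(n+1)^2},\frac1{(n+2)^2},\ldots\Bigr).\]
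Every term of the sum is nonnegative. If $r\ge5$ and $F$ has a constituent $s_\lambda$ with $\lambda\supset(2,2)$, the terms with $k=2$ are positive. Hence $\Psi(F)\notin\cZ$. This proves the first assertion and Theorem \ref{thm:C}(1).

The function $J_\lambda$ is a combination of the $s_\mu$ with $\mu\le\lambda$ in dominance order, with coefficients in $\Q[\alpha]$ \cite{ks}. For $\lambda=(1^r)$ and $(2,1^{r-2})$, all these $\mu$ are hooks. Any other $\lambda$ with $r\ge5$ dominates $(2,2,1^{r-4})$. At $\alpha=0$, $J_\lambda$ is a positive multiple of $e_{\lambda'}$ \cite[\S7]{st89}, which is Schur positive and contains every $s_\mu$ with $\mu\le\lambda$. This proves Theorem \ref{thm:C}(2).
\end{proof}

\subsection{Linear independence}

For the monomial symmetric function $m_\mu$, the value $\Phi(m_\mu)$ is the sum of $\zeta(2k_1,\ldots,2k_{d-1},2k_d+1)$ over the distinct rearrangements $(k_1,\ldots,k_d)$ of $\mu$.

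\begin{theorem}\label{thm:indep}
Let $F=\sum_\mu c_\mu m_\mu\in\Lambda_r$, and let $d$ be the largest length of a partition with $c_\mu\ne0$. Suppose that $d\ge3$ is odd, and that every $\mu$ of length $d$ with $c_\mu\ne0$ has at most one part equal to $1$. Then $\Phi(F)$ involves a word with $d$ odd letters. In particular, $\Phi(F)\notin\cZ$.
\end{theorem}

\begin{proof}
Let $\mathfrak m$ be the ideal of $\Lambda$ generated by $h_1,h_2,\ldots$, and put $M_{-1}=\Phi$. Let $j=-1$ or $j\ge1$. By Theorem \ref{thm:action}, $\partial_nM_j$ equals $\sum_i\gamma^n_{ji}M_i$, up to a constant when $j=-1$. Here $0\le i\le n+j-2$, $i\equiv j+1\pmod2$, and
\begin{equation}\label{eq:lin}
\gamma^n_{ji}\equiv\left[(-1)^i\binom{n-1}i+\binom{n-1}{i-j}\right]h_{(n+j-i)/2}\pmod{\mathfrak m^2}.
\end{equation}

Choose $\mu$ maximal in dominance order among the partitions of length $d$ with $c_\mu\ne0$. List its parts in increasing order as $k_1\le\cdots\le k_d$, and put
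\[(j_0,\ldots,j_d)=(-1,2,1,2,1,\ldots,2,1,0),\qquad n_l=2k_l+j_l-j_{l-1}.\]
Each $n_l$ is odd, and $n_l\ge3$ because $k_2\ge2$. Let $G\in\Lambda_r$ be the coefficient of $f_{n_1}\cdots f_{n_d}$ in $\Phi$. Since $\partial_nM_0=0$, it is the sum of the products $\prod_l\gamma^{n_l}_{i_{l-1}i_l}$ over the sequences with $i_0=-1$, $i_d=0$ and $i_1,\ldots,i_{d-1}>0$.

By parity, $i_l\ge j_l$. Modulo $\mathfrak m^{d+1}$, the product attached to such a sequence is a multiple of $h_{\nu_1}\cdots h_{\nu_d}$, where
\[\nu_1+\cdots+\nu_l=k_1+\cdots+k_l-\tfrac12(i_l-j_l).\]
Thus the partition formed by the $\nu_l$ strictly dominates $\mu$ unless $i_l=j_l$ for all $l$. For the latter sequence, the brackets in \eqref{eq:lin} are $\binom n3$, $1-n$, $\binom n2$ or $1$, with $n=n_l$, and none of them vanishes. Since $\langle h_\nu,m_\mu\rangle=\delta_{\nu\mu}$, the coefficient $\langle G,F\rangle$ is a nonzero multiple of $c_\mu$.
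\end{proof}

\begin{cor}\label{cor:dim}
For $r\ge3$ we have $p(r-1)-p(r-2)\le\dim_\Q\Phi(\Lambda_r)\le p(r)$.
\end{cor}

\begin{proof}
We have $\Phi(m_{(r)})=\zeta(2r+1)$. So, by Theorem \ref{thm:indep}, the $\Phi(m_\mu)$ with $\mu$ of odd length and $m_1(\mu)\le1$ are linearly independent. There are $p(r-1)-p(r-2)$ partitions of $r-1$ without a part $1$. We map them injectively to such $\mu$ by appending a part $1$ if the length is even, and by increasing a largest part otherwise.
\end{proof}

\section{The one-row case}\label{sec:row}

In this section, we specialize $\Phi$ by
\[p_k=\alpha^{k-1}(X^k-Y^k),\qquad\text{that is,}\qquad H(z)=\Bigl(\frac{1-\alpha Yz}{1-\alpha Xz}\Bigr)^{1/\alpha}.\]
Put $Q_X(n)=(1-\alpha X/n^2)^{-1/\alpha}$. The generating function found in \cite[\S6.2]{nt} is
\[\mathcal V:=\sum_{a,b\ge0}V_{a,b}(\alpha)X^aY^b=\sum_{n\ge1}\ \prod_{m<n}Q_X(m)\cdot\frac{Q_X(n)-Q_Y(n)}{n(X-Y)}\cdot\prod_{m>n}Q_Y(m).\]
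It is an identity of nested sums, so it holds in $\cH$. Since $A=Q_X/Q_Y$, we obtain
\begin{equation}\label{eq:V}
\mathcal V=\exp\Bigl(\sum_{k\ge1}\frac{\alpha^{k-1}\zeta(2k)}kY^k\Bigr)\frac{\Phi}{X-Y}.
\end{equation}
We use the algebraically independent variables
\[u=X-Y,\qquad v=\alpha(X+Y),\qquad\delta=\alpha^2(X-Y)^2.\]
Each $p_k$ is $u$ times a polynomial in $v$ and $\delta$, and $p_k=ku(v/2)^{k-1}$ when $\delta=0$.

\subsection{The degree of the quotient}

\begin{theorem}\label{thm:degree}
Modulo $\cZ$, the series $\mathcal V$ is divisible by $(1-\alpha^2)(X-Y)^4$. If $a+b\ge4$, then $\overline{V_{a,b}}(\alpha)$ has degree exactly $a+b-2$.
\end{theorem}

\begin{proof}
Regard the class $\overline\Phi$ of $\Phi$ modulo $\cZ$ as a series in $u,v,\delta$. Its terms of degree at most $2$ in $u$ vanish, because they involve only values of odd weight and depth at most $2$. By \eqref{eq:V} and Zagier's theorem, $\overline\Phi$ vanishes at $\alpha=-1$, that is, on $\delta=u^2$. Hence $\overline\Phi$ is divisible by
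\[u^3(u^2-\delta)=(1-\alpha^2)(X-Y)^5,\]
and the first assertion follows. In particular, the coefficient of $u^3v^{r-3}$ vanishes, which means that
\[\Phi(K_r)\in\cZ\qquad\text{for}\qquad K_r=\sum_{i+j+k=r}p_ip_jp_k\in\Lambda_r.\]

Let $r=a+b+1\ge5$. In weight $2r+1$, a term of $\overline\Phi$ of degree $i$ in $u$ has degree $r-i$ in $\alpha$. In the exponential factor of \eqref{eq:V}, the coefficient of $Y^j$ has degree less than $j$ in $\alpha$ for $j\ge1$. Therefore $\overline{V_{a,b}}$ has degree at most $r-3$, and its coefficient of $\alpha^{r-3}$ is the class of $\Phi(L)$, where
\[L=\frac16\sum_{i+j+k=r}\ell_{ijk}\,p_ip_jp_k,\qquad\ell_{ijk}=[X^aY^b]\frac{(X^i-Y^i)(X^j-Y^j)(X^k-Y^k)}{ijk\,(X-Y)}.\]
Consider $\ell_{ij1}$ for $i+j=a+b\ge4$. If $ab>0$, it is nonzero exactly when $\{i,j\}=\{a,b\}$. If $ab=0$, it equals $1/(ij)$. In either case it is not constant, so $L$ is not a multiple of $K_r$.

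Choose $c\in\Q$ so that $p_1^2p_{r-2}$ does not occur in $L-cK_r$. This nonzero function satisfies the hypotheses of Theorem \ref{thm:indep} with $d=3$. Hence $\Phi(L)\notin\cZ$.
\end{proof}

\subsection{Weights $11$ and $13$}

\begin{theorem}\label{thm:1113}
Up to weight $13$, the class of $\mathcal V$ is given by the formula in Theorem \ref{thm:B}. In particular, for $a+b=4$ we have
\[V_{a,b}(\alpha)\equiv\frac{(-1)^a}3\binom4a(1-\alpha^2)\,\zeta(3,3,5)\pmod{\cZ_{11}[\alpha]}.\]
\end{theorem}

\begin{proof}
Under our specialization,
\[h_1=u,\qquad h_2=\frac{u(u+v)}2,\qquad s_{(2,2)}=\frac{(1-\alpha^2)u^4}{12},\qquad s_{(3,2)}=\Bigl(v+\frac u2\Bigr)s_{(2,2)}.\]
Substituting these in \eqref{eq:low} and using \eqref{eq:V}, we find that up to weight $13$
\begin{align*}
\mathcal V\equiv s_{(2,2)}\bigl[&-20\bigl(1+(3u+Y)f_2\bigr)f_5f_3f_3+100u\,f_5f_3f_5\\
&-v\,(20f_5f_3f_5+40f_5f_5f_3+77f_7f_3f_3)\bigr].
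\end{align*}
Example \ref{ex:triple} converts this into the stated formula.
\end{proof}

\subsection{Unbounded depth}

Finally, we show that $\alpha=\pm1$ are exceptional in a strong sense. Define $B_n(\alpha)$ by
\[\frac{\tau}{(1-\alpha\tau)^{-1/\alpha}-1}=\sum_{n\ge0}B_n(\alpha)\tau^n=1-\frac{1+\alpha}2\tau+\frac{1-\alpha^2}{12}\tau^2+\cdots.\]
Up to normalization, these are Carlitz's degenerate Bernoulli numbers \cite{ca}. We write $f_5f_3^{2l}$ for the word consisting of $f_5$ followed by $2l$ letters $f_3$.

\begin{theorem}\label{thm:depth}
For $l\ge1$, the coefficient of $f_5f_3^{2l}$ in $\mathcal V$ is
\[-5\cdot4^l\sum_{n=2}^{l+1}\binom{l-1}{n-2}B_n(\alpha)\,(X-Y)^{2l+n}(\alpha Y)^{l+1-n}.\]
Consequently, for each $\alpha\in\mathbb C\setminus\{0,\pm1\}$, some $V_{a,b}(\alpha)$ of weight $6l+5$ is not a $\mathbb C[\zeta(2)]$-linear combination, in $\cH\otimes\mathbb C$, of values of depth at most $2l$.
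\end{theorem}

\begin{proof}
Let $\kappa_{l,i}$ be the weight $0$ part of $\partial_3^{2l}M_{2i}$, and put $G_l(z)=\sum_{i\ge1}\kappa_{l,i}z^{i-1}$. Let $E(z)=(H(z)-1)/(h_1z)$, and define an operator on power series by
\[TG=\frac{G-G(0)E}z.\]
This is one step of long division by $E$, so $(T^n1)(0)=[z^n]E^{-1}$. By \eqref{eq:d33}, we have $G_1=-2h_1^2T^21$ and $G_{l+1}=4h_1^2TG_l$. By \eqref{eq:dPhi}, the coefficient of $f_5f_3^{2l}$ in $\Phi$ is therefore
\[10h_1G_l(0)=-5\cdot4^l\,h_1^{2l+1}\,[z^{l+1}]E^{-1}.\]
Now $h_1=u$ and $H(z)=(1-\alpha\tau)^{-1/\alpha}$ with $\tau=uz/(1-\alpha Yz)$. Hence
\[E^{-1}=\sum_{n\ge0}B_n(\alpha)\,u^nz^n(1-\alpha Yz)^{1-n},\]
and the formula follows from \eqref{eq:V}. Its terms are distinct monomials in $u$ and $Y$, and the one with $n=2$ is nonzero for $\alpha\ne0,\pm1$. Values of depth at most $2l$ involve no word with $2l+1$ odd letters, which proves the last assertion.
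\end{proof}

\end{document}
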